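\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{url}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Span}[1]{\operatorname{Span}\left\{#1\right\}}
\newcommand{\tran}[1]{\prescript{t}{}{#1}}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The Aubin-Yau theorem fails for parak\"ahler manifolds}
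\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the Aubin-Yau theorem has no parak\"ahler analogue, answering a question of Conti and Rossi. For every $n\geq2$, the torus $T^{2n}$ has a real analytic paracomplex structure that admits parak\"ahler metrics and a paraholomorphic volume form, but no Ricci-flat parak\"ahler metric.

The examples come from time changes of a flow. We prove that a Ricci-flat metric exists precisely when the time change is trivial, and we compute the infimum of the oscillation of the Ricci potential; for Anosov flows it takes every positive value.

We also prove that all orientable $T^2$-bundles over $T^2$ are parak\"ahler, and determine those that have a Ricci-flat parak\"ahler metric for some paracomplex structure.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class}: 53C25; 53C15, 53C50, 53D12, 37A20.}
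\renewcommand{\thefootnote}{\arabic{footnote}}

\section{Introduction}
A parak\"ahler manifold is a symplectic manifold $(M^{2n},F)$ with two transverse Lagrangian foliations. The foliations are the eigendistributions of a paracomplex structure $K$, and $F(K\cdot,\cdot)$ is a metric of neutral signature with holonomy in $\GL(n,\R)$. These structures are also called bilagrangian or K\"unneth; see \cite{CFG,EST} for surveys and \cite{HamiltonKotschick} for a systematic account. Their local theory runs parallel to K\"ahler geometry. In particular, the Ricci form is the $dd^c$ of the logarithm of the volume density, and Ricci-flatness is an equation of Monge-Amp\`ere type \cite{AMT,HarveyLawson}.

The global side of this analogy was examined by Conti and Rossi \cite[Section~6]{ContiRossi}. They proved that a compact parak\"ahler Einstein manifold has zero scalar curvature, and they introduced a Bott-Chern class, depending only on $K$, that must vanish if a Ricci-flat parak\"ahler metric exists. They then asked whether there is an analogue of the theorem of Aubin and Yau \cite{Aubin,Yau}. In the compact case the question is this: \emph{does a compact parak\"ahler manifold with vanishing Bott-Chern class admit a Ricci-flat parak\"ahler metric?}

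The answer is trivially yes for surfaces. In higher dimensions the equation is ultrahyperbolic, so elliptic methods do not apply, and to our knowledge no further obstruction has been found. Explicit solutions are known on tori and nilmanifolds \cite{HarveyLawson,ContiRossi,Hamilton}. In dimension four, a compact manifold with holonomy in $\SL(2,\R)$ is hypersymplectic, and thus a torus or a primary Kodaira surface by \cite{Kamada}; see \cite{Petean} for the related problem on indefinite K\"ahler surfaces.

We prove that the answer is no in every dimension $2n\geq4$ (Theorem~\ref{thm:torus}). The counterexamples are real analytic paracomplex structures on $T^{2n}$, arbitrarily close to a linear one, and they even have a paraholomorphic volume form. We exclude \emph{all} compatible Ricci-flat parak\"ahler metrics, with no assumption on their cohomology class, volume form or symmetries.

The obstruction is dynamical. Each leaf of a Lagrangian foliation is an affine manifold, and the leafwise cohomology class of its affine volume is unchanged when one varies the parak\"ahler potential. We construct a paracomplex structure $K_v$ from a time change $vX$ of a linear or Anosov flow $X$, and show that this class is constrained in the same way for every parak\"ahler form (Proposition~\ref{prop:obstruction}). As a result, $K_v$ has a Ricci-flat parak\"ahler metric if and only if $1/v$ is cohomologous to a constant along $X$ (Theorem~\ref{thm:criterion}). Non-trivial time changes of Liouville flows, which go back to Kolmogorov \cite{Kolmogorov}, then give the examples on tori. They show that existence is neither an open nor a closed condition on $K$.

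The same argument measures how far $K_v$ is from admitting a solution: the infimum of the oscillation of the Ricci potential is given exactly by the extreme ergodic averages of $1/v$ (Theorem~\ref{thm:defect}). On the torus it is zero, and it is not attained. For Anosov flows, which give examples in each dimension $2n\geq6$, no small divisors are involved: the infimum is positive for an open and dense set of time changes, and it takes every positive value (Theorem~\ref{thm:anosov}).

One may hope to recover existence by allowing $K$ to vary. We settle this version of the problem for orientable $T^2$-bundles over $T^2$; together with the K3 and Enriques surfaces, these are the classical symplectic four-manifolds with torsion first Chern class \cite{Geiges,Li}, a condition that every parak\"ahler manifold satisfies. All these bundles turn out to be parak\"ahler, and we determine those that have a Ricci-flat parak\"ahler metric (Theorem~\ref{thm:bundles}). The exceptions are the hyperelliptic surfaces with monodromy of order $3$, $4$ or $6$ and the nilmanifolds modelled on $\Nil^4$, where the Bott-Chern class of every parak\"ahler structure is non-zero. The existence of parak\"ahler structures on the latter should be compared with Hamilton's theorem \cite{Hamilton} that none is left-invariant; it bears on the problem, posed in \cite{EST}, of deciding which closed manifolds are bilagrangian.

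\section{Ricci potentials}
\label{sec:potentials}
Manifolds are connected and tensors are smooth. Let $(M,K)$ be a paracomplex manifold of dimension $2n$, with integrable eigendistributions $V$ and $H$ of rank $n$. As in \cite{ContiRossi}, one-forms of type $(1,0)$ are those that vanish on $H$, one-forms of type $(0,1)$ are those that vanish on $V$, and
\[d=\partial_++\partial_-,\qquad \partial_+\colon\Omega^{p,q}\to\Omega^{p+1,q},\quad \partial_-\colon\Omega^{p,q}\to\Omega^{p,q+1}.\]
Local coordinates $(x,y)$ are \emph{adapted} if the $dx^j$ have type $(1,0)$ and the $dy^j$ have type $(0,1)$. Repeated indices are summed.

Parak\"ahler metrics compatible with $K$ correspond to closed, non-degenerate forms $F$ of type $(1,1)$, which we call \emph{parak\"ahler forms}. If $F=F_{jk}\,dx^j\wedge dy^k$ in adapted coordinates, the \emph{Ricci form}
\[\rho_F=\partial_+\partial_-\log\abs{\det(F_{jk})}\]
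equals $\ric(K\cdot,\cdot)$ up to a non-zero universal factor \cite{AMT,HarveyLawson}. Two Ricci forms differ by $\partial_+\partial_-$ of a global function, so the class
\[c(K)=[\rho_F]\in H^{1,1}_{BC}=\frac{\ker d\cap\Omega^{1,1}}{\partial_+\partial_-C^\infty(M)}\]
does not depend on $F$. When $V$ is orientable, it is a non-zero multiple of the class denoted by $[d\lambda]$ in \cite{ContiRossi}. If $c(K)=0$, we call any function $h$ with $\rho_F=\partial_+\partial_-h$ a \emph{Ricci potential} of $F$. If in addition $M$ is compact, we set
\[\delta(K)=\inf\{\max h-\min h\mid h\text{ is a Ricci potential of a parak\"ahler form}\}.\]
This number is zero if a Ricci-flat parak\"ahler metric exists. Recall from \cite[Section~6]{ContiRossi} that on a compact manifold every parak\"ahler Einstein metric is Ricci-flat.

\begin{remark}
If $n=1$ and $h$ is a Ricci potential of $F$, then $e^{-h}F$ is a parak\"ahler form with zero Ricci form. Thus, the condition $c(K)=0$ is sufficient on surfaces.
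\end{remark}

A \emph{paraholomorphic volume form} is a pair $(\alpha,\beta)$ of closed, nowhere vanishing forms of type $(n,0)$ and $(0,n)$. Given such a pair, we define the \emph{density} $\mu_F$ of any form $F$ of type $(1,1)$ by
\[F^n=c_n\,\mu_F\,\alpha\wedge\beta,\qquad c_n=(-1)^{n(n-1)/2}\,n!.\]
In other words, $\mu_F$ is the determinant of $F$ relative to coframes of type $(1,0)$ and $(0,1)$ with products $\alpha$ and $\beta$. In adapted coordinates the coefficient of $\alpha$ depends only on $x$, and that of $\beta$ only on $y$. Therefore, every parak\"ahler form satisfies
\begin{equation}
\label{eqn:ricci}
\rho_F=\partial_+\partial_-\log\abs{\mu_F},
\end{equation}
and $c(K)=0$. The converse holds up to a twist.

\begin{lemma}
\label{lemma:twisted}
Let $(M,K)$ be a compact parak\"ahler manifold with $c(K)=0$. Then there are a flat real line bundle $L$ and closed forms $\alpha\in\Omega^{n,0}(M;L)$, $\beta\in\Omega^{0,n}(M;L^*)$ such that $\alpha\wedge\beta$ is a volume form. In particular, $H^n(M;L)\neq0$.
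\end{lemma}
\begin{proof}
Let $h$ be a Ricci potential of $F$. On an adapted coordinate box, $\log\abs{\det(F_{jk})}-h$ is the sum of a function of $x$ and a function of $y$. Hence we can write locally $e^{-h}F^n=\alpha\wedge\beta$, with $\alpha$ and $\beta$ closed of type $(n,0)$ and $(0,n)$. Any other such pair is $(u\alpha,u^{-1}\beta)$, where $u$ is constant along both $H$ and $V$. These locally constant functions are the transition functions of $L$. If $\alpha$ were exact, so would be the volume form $\alpha\wedge\beta$.
\end{proof}

Our obstruction originates from the following refinement of the fact that cohomologous symplectic forms have the same volume.
\begin{lemma}
\label{lemma:transgression}
Let $F$ and $F'$ be closed forms of type $(1,1)$ with $F-F'=\partial_-\xi$, $\xi\in\Omega^{1,0}$. Then $F^n-(F')^n=d\Xi$ for some $\Xi\in\Omega^{n,n-1}$.
\end{lemma}
\begin{proof}
Set $\Xi=\xi\wedge\sum_{k=0}^{n-1}F^k\wedge(F')^{n-1-k}$. Then $\partial_+\Xi$ vanishes because of its type, and $\partial_-\Xi=F^n-(F')^n$.
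\end{proof}

\begin{remark}
\label{rem:affine}
A parak\"ahler form $F$ induces a flat affine structure on each leaf of $H$ \cite{Weinstein}, for which $\mu_F\beta$ is a parallel volume form. Dividing by $\alpha$ in Lemma~\ref{lemma:transgression}, one sees that the class of $\mu_F\beta$ in the leafwise cohomology of $H$ only depends on $F$ modulo $\partial_-\Omega^{1,0}$. This is a foliated version of the formula of Goldman and Hirsch \cite{GoldmanHirsch} that expresses the volume of an affine manifold through its radiance obstruction. For $\mu_F$ to be constant, this class must be a multiple of the class of $\beta$. Leafwise cohomology is often infinite-dimensional, so this is much more than a normalization of the total volume.
\end{remark}

\section{Time changes}
\label{sec:timechanges}
In this section we construct the paracomplex manifolds that will be used for the counterexamples. Let $n\geq2$, $m=n-1$ and $T^m=\R^m/\Z^m$. We fix $A\in\SL(m,\Z)$ and $\theta\in\R^m$ of one of the following two types:
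\begin{enumerate}
\item[(T)] $A=I$, and $1,\theta_1,\dotsc,\theta_m$ are linearly independent over $\Q$;
\item[(H)] $\theta=0$, and $A$ has no eigenvalue of modulus one.
\end{enumerate}
On $\tilde M=T^m\times T^m\times\R\times\R/\Z$, with coordinates $(a,b,\tau,t)$, consider the diffeomorphism
\[D(a,b,\tau,t)=(Aa+\theta,\ \tran{A}^{-1}b,\ \tau-1,\ t).\]
It also acts on the space $\tilde Q$ with coordinates $(a,\tau,t)$ and on the space $\tilde P$ with coordinates $(a,\tau)$. Taking quotients by $D$, we obtain compact manifolds and fibrations
\[M\xrightarrow{\ \pi\ }Q=P\times\R/\Z\longrightarrow P,\qquad \dim M=2n,\quad \dim P=n.\]
The vector field $\partial_\tau$ descends to each of them, and will be denoted by $X$. On $P$ it generates the suspension flow of $a\mapsto Aa+\theta$. In case (T), $M$ and $P$ are tori and the flow is linear and minimal; in case (H) it is a transitive Anosov flow.

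We say that a function on $P$ is \emph{cohomologous to a constant} if it has the form $c+Xu$, with $c\in\R$ and $u\in C^\infty(P)$. We shall use two properties of $X$.
\begin{lemma}
\label{lemma:flow}
Every $X$-invariant smooth function on $P$ is constant. If $\sigma$ is a closed one-form on $P$, then $\sigma(X)$ is cohomologous to a constant.
\end{lemma}
\begin{proof}
The flow has a dense orbit. The space $H^1(P;\R)$ is spanned by $d\tau$ and the $da_i$ in case (T), and by $d\tau$ in case (H), since then $A-I$ is invertible. These forms are constant on $X$.
\end{proof}

A \emph{time change} is a positive function $v\in C^\infty(P)$. It is \emph{trivial} if $1/v$ is cohomologous to a constant. By Lemma~\ref{lemma:flow}, this happens if and only if there is a closed one-form $\sigma$ on $P$ such that
\begin{equation}
\label{eqn:trivial}
\sigma(vX)=1;
\end{equation}
indeed, if $1/v=c+Xu$ one can take $\sigma=c\,d\tau+du$.

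Given a time change, we set $Y=\partial_t+vX$ and define an almost paracomplex structure $K_v$ on $M$ by
\begin{equation}
\label{eqn:Kv}
V=\Span{\partial_{a_1},\dotsc,\partial_{a_m},X},\qquad H=\Span{\partial_{b_1},\dotsc,\partial_{b_m},Y}.
\end{equation}
Both distributions are $D$-invariant. They are also integrable, because $v$ does not depend on $b$. Writing $\zeta=v^{-1}d\tau-dt$, we have
\[\Lambda^{1,0}=\Span{da_1,\dotsc,da_m,\zeta},\qquad \Lambda^{0,1}=\Span{db_1,\dotsc,db_m,dt}.\]
Let $da=da_1\wedge\dots\wedge da_m$ and $db=db_1\wedge\dots\wedge db_m$; since $\det A=1$, these are defined on $M$.

\begin{proposition}
\label{prop:examples}
The forms $\alpha=da\wedge\zeta$ and $\beta=db\wedge dt$ define a paraholomorphic volume form on $(M,K_v)$. For every closed one-form $\sigma$ on $P$ with $\sigma(X)>0$,
\[F_\sigma=da_i\wedge db_i+\sigma\wedge dt\]
is a parak\"ahler form with density $\sigma(vX)$. If $\sigma(vX)=1$, its metric is flat.

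In particular, $F_{d\tau}$ is a parak\"ahler form for every $K_v$, and $c(K_v)=0$.
\end{proposition}
\begin{proof}
The form $\alpha$ is closed because $v$ only depends on $a$ and $\tau$; it is clear that $\beta$ and $F_\sigma$ are closed and $D$-invariant. The form $\sigma'=\sigma-\sigma(vX)\,dt$ has type $(1,0)$, and it equals $\sigma(vX)\zeta$ modulo the $da_i$. As $\sigma\wedge dt=\sigma'\wedge dt$, the form $F_\sigma$ has type $(1,1)$, and its matrix is triangular with determinant $\sigma(vX)$. If $\sigma(vX)=1$, then locally $\sigma'=ds$, and $F_\sigma$ has constant coefficients in the adapted coordinates $(a,s;b,t)$.
\end{proof}

\section{The obstruction}
\label{sec:obstruction}
We now study arbitrary parak\"ahler forms on $(M,K_v)$. The first step is to show that a non-trivial time change leaves very few closed forms of type $(1,0)$.

\begin{lemma}
\label{lemma:basic}
Suppose that $v$ is not trivial. Let $\eta$ be a closed one-form on $\tilde Q$ with $\eta(Y)=0$. Assume that either $\eta$ is real-valued and $D^*\eta=\eta$, or $\eta$ takes values in $\R^m$ and $D^*\eta=A\eta$. Then
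\[\eta(X)=0=\eta(\partial_t).\]
\end{lemma}
\begin{proof}
Set $e=\eta(\partial_t)$. Since $e+v\eta(X)=0$, it suffices to prove that $e=0$. Cartan's formula gives $\mathcal L_Y\eta=0$; as $[Y,\partial_t]=0$, we have $Ye=0$.

Suppose that $\eta$ is real-valued, so that $e$ is a function on $Q$. Expand it as $\sum_j e_j\exp(2\pi ijt)$, where the $e_j$ are smooth complex functions on $P$. Then
\[vXe_j=-2\pi ij\,e_j.\]
Thus, $\abs{e_j}^2$ is $X$-invariant, hence constant. If $e_j\not\equiv0$ for some $j\neq0$, the real part of $-de_j/(2\pi ij\,e_j)$ is a closed one-form that satisfies \eqref{eqn:trivial}, against the hypothesis. So $e=e_0$ is $X$-invariant, and therefore constant. The restriction $\eta_0$ of $\eta$ to $P\times\{0\}$ is closed, and $\eta_0(vX)=-e$. Using again that \eqref{eqn:trivial} has no solution, we find $e=0$.

Suppose that $\eta$ takes values in $\R^m$. In case (T), we apply the above to each component. In case (H), write $e=e^s+e^u$ according to the stable and unstable subspaces of $A$. Since $e\circ D=Ae$, at a point $z$ with $k\leq\tau\leq k+1$ we have $e(z)=A^{-k}e(D^kz)$, where $D^kz$ lies in the compact set $\{0\leq\tau\leq1\}$. Hence $e^u\to0$ uniformly as $\tau\to+\infty$, and $e^s\to0$ uniformly as $\tau\to-\infty$. On each orbit of $Y$ the function $\tau$ takes all real values, whilst $e^s$ and $e^u$ are constant. Therefore, $e=0$.
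\end{proof}

Given a function $f$ on $M$ or on $Q$, we denote by $\hat f$ the function on $P$ obtained by averaging in the variables $b$ and $t$. This operation commutes with $X$.

\begin{lemma}
\label{lemma:pluriharmonic}
Suppose that $v$ is not trivial, and let $f\in C^\infty(M)$ satisfy $\partial_+\partial_-f=0$. Then $Xf=0$, and $\widehat{e^f}$ is a positive constant.
\end{lemma}
\begin{proof}
The form $\eta=\partial_+f$ is closed and vanishes on $H$. In particular, it is annihilated by contraction and Lie derivative with the $\partial_{b_i}$, so it is the pullback of a form on $Q$. Since $X$ lies in $V$, Lemma~\ref{lemma:basic} gives $Xf=\eta(X)=0$. Then $\widehat{e^f}$ is $X$-invariant, hence constant.
\end{proof}

The next result is the core of the argument. It says that the class of Remark~\ref{rem:affine} obeys the same constraint for all parak\"ahler forms.
\begin{proposition}
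\label{prop:obstruction}
Suppose that $v$ is not trivial. For every closed form $F$ of type $(1,1)$ on $(M,K_v)$, the function $\hat\mu_F/v$ is cohomologous to a constant.
\end{proposition}
\begin{proof}
Translations in $b$ act on $\tilde M$, preserve $K_v$ and are normalized by $D$. Averaging $F$ over them, we obtain a closed form $\bar F$ of type $(1,1)$ on $M$. We first compare the densities of $F$ and $\bar F$, and then compute the latter.

Cover $Q$ with flow boxes $U$ for $Y$, having coordinates $(x^1,\dotsc,x^n,t)$ with $Yx^j=0$ and $t$ in an interval $J$. Then $(x;b,t)$ are adapted coordinates on $\pi^{-1}(U)=U\times T^m$, and we can write
\[F-\bar F=\vartheta_j\wedge dx^j,\qquad \vartheta_j\in\Omega^{0,1},\quad \partial_-\vartheta_j=0.\]
For fixed $x$, each $\vartheta_j$ is a closed one-form on $T^m\times J$ whose average under $T^m$ vanishes. It is therefore the differential of a unique function $\xi_j$ with zero average under $T^m$, which depends smoothly on $x$. Thus, $\xi=\xi_j\,dx^j$ is the unique form of type $(1,0)$ on $\pi^{-1}(U)$ with zero average such that $F-\bar F=\partial_-\xi$. By uniqueness, $\xi$ is globally defined. Lemma~\ref{lemma:transgression} gives
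\[c_n(\mu_F-\mu_{\bar F})\,\alpha\wedge\beta=d\Xi,\qquad \Xi\in\Omega^{n,n-1}.\]
We integrate this identity along the fibres of $\pi$. The form $\alpha$ is pulled back from $Q$ and divides $\Xi$, so the fibre integral of $\Xi$ is $\alpha$ times a function on $Q$. Every function $\psi$ on $Q$ satisfies $d(\psi\alpha)=(Y\psi)\,dt\wedge\alpha$. Consequently, there is $\psi\in C^\infty(Q)$ such that
\begin{equation}
\label{eqn:fibre}
\int_{T^m}\mu_F\,db=\mu_{\bar F}+Y\psi.
\end{equation}

Since $\bar F$ is invariant under translations in $b$, it can be written uniquely as
\[\bar F=\eta_i\wedge db_i+\sigma\wedge dt,\]
where $\eta_1,\dotsc,\eta_m$ and $\sigma$ are one-forms on $\tilde Q$ that vanish on $Y$. Setting $\eta=(\eta_1,\dotsc,\eta_m)$, invariance under $D$ gives $D^*\eta=A\eta$ and $D^*\sigma=\sigma$. The equation $d\bar F=0$ gives
\[d\eta=0,\qquad d\sigma\wedge dt=0.\]
By Lemma~\ref{lemma:basic}, each $\eta_i$ is pointwise a linear combination of $da_1,\dotsc,da_m$. Hence
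\[\eta_1\wedge\dots\wedge\eta_m=k\,da,\]
where $k$ is a function on $Q$ because $\det A=1$. This form is closed, so $Xk=0=\partial_tk$, and $k$ is constant by Lemma~\ref{lemma:flow}. Relative to the coframes $(da_i,\zeta)$ and $(db_i,dt)$ the matrix of $\bar F$ is block triangular, and
\begin{equation}
\label{eqn:averaged}
\mu_{\bar F}=k\,\sigma(vX).
\end{equation}

The restriction $\sigma_t$ of $\sigma$ to $P\times\{t\}$ is closed, and so is $\hat\sigma=\int_0^1\sigma_t\,dt$. Substituting \eqref{eqn:averaged} in \eqref{eqn:fibre} and integrating in $t$, we obtain
\[\hat\mu_F=k\,v\,\hat\sigma(X)+vX\hat\psi.\]
We conclude by dividing by $v$ and applying Lemma~\ref{lemma:flow} to $\hat\sigma$.
\end{proof}

\begin{theorem}
\label{thm:criterion}
In both cases (T) and (H), the following are equivalent:
\begin{enumerate}
\item $(M,K_v)$ has a Ricci-flat parak\"ahler metric;
\item $(M,K_v)$ has a flat parak\"ahler metric;
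\item the time change $v$ is trivial.
\end{enumerate}
\end{theorem}
\begin{proof}
If $v$ is trivial, a flat metric is given by \eqref{eqn:trivial} and Proposition~\ref{prop:examples}. Suppose that $v$ is not trivial and $F$ is a Ricci-flat parak\"ahler form. By \eqref{eqn:ricci}, Lemma~\ref{lemma:pluriharmonic} applies to $\log\abs{\mu_F}$. Since $\mu_F$ does not change sign, $\hat\mu_F$ is a non-zero constant. Proposition~\ref{prop:obstruction} then implies that $1/v$ is cohomologous to a constant, a contradiction.
\end{proof}

To obtain a quantitative statement, set $I(\nu)=\int_Pv^{-1}d\nu$, and denote by $I_+$ and $I_-$ the maximum and the minimum of $I(\nu)$ as $\nu$ ranges among the $X$-invariant probability measures on $P$.
\begin{theorem}
\label{thm:defect}
In both cases (T) and (H),
\[\delta(K_v)=\log\frac{I_+}{I_-}.\]
\end{theorem}
\begin{proof}
If $v$ is trivial, both sides are zero, so assume that it is not. Let $h$ be a Ricci potential of a parak\"ahler form $F$. By \eqref{eqn:ricci}, $\abs{\mu_F}=e^he^f$ with $\partial_+\partial_-f=0$. If $C$ denotes the constant $\widehat{e^f}$ of Lemma~\ref{lemma:pluriharmonic}, then
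\[Ce^{\min h}\leq\abs{\hat\mu_F}\leq Ce^{\max h}.\]
By Proposition~\ref{prop:obstruction}, $\abs{\hat\mu_F}/v=c+Xu$. Integrating against an invariant probability measure $\nu$, we get
\[Ce^{\min h}I(\nu)\leq c\leq Ce^{\max h}I(\nu).\]
This holds for every $\nu$, so $e^{\min h}I_+\leq e^{\max h}I_-$, and $\delta(K_v)\geq\log(I_+/I_-)$.

For the opposite inequality, let $\varphi_s$ be the flow of $vX$ on $P$, and consider the closed forms
\[\sigma_T=\frac1T\int_0^T\varphi_s^*d\tau\,ds,\qquad T>0.\]
By Proposition~\ref{prop:examples}, $F_{\sigma_T}$ is a parak\"ahler form with density
\[\mu_T=\sigma_T(vX)=\frac1T\int_0^Tv\circ\varphi_s\,ds>0.\]
Given $T_j\to\infty$ and points $z_j\in P$, a subsequence of the normalized time measures on the orbit segments $\varphi_{[0,T_j]}(z_j)$ converges to a $\varphi$-invariant probability measure $\nu'$; along this subsequence, $\mu_{T_j}(z_j)\to\int v\,d\nu'$. The $\varphi$-invariant probability measures are the $\nu'=v^{-1}\nu/I(\nu)$, with $\nu$ invariant under $X$, and they satisfy $\int v\,d\nu'=1/I(\nu)$. Therefore,
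\[\limsup_{T\to\infty}\max\mu_T\leq\frac1{I_-},\qquad \liminf_{T\to\infty}\min\mu_T\geq\frac1{I_+}.\]
Since $\log\mu_T$ is a Ricci potential, the statement follows.
\end{proof}

\section{Counterexamples}
\label{sec:counterexamples}
It remains to produce non-trivial time changes. In case (T) we use a lacunary Fourier series, following the classical idea of \cite{Kolmogorov}.

\begin{theorem}
\label{thm:torus}
For every $n\geq2$ there is a real analytic family $K_\epsilon$, $\abs{\epsilon}\leq1$, of real analytic paracomplex structures on $T^{2n}$ such that:
\begin{enumerate}
\item $K_0$ is invariant under translations;
\item a fixed translation-invariant symplectic form is parak\"ahler for every $K_\epsilon$;
\item every $K_\epsilon$ has a paraholomorphic volume form, so that $c(K_\epsilon)=0$;
\item if $\epsilon\neq0$, no parak\"ahler metric compatible with $K_\epsilon$ is Einstein.
\end{enumerate}
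\end{theorem}
\begin{proof}
Define integers by $q_1=1$, $q_{j+1}=4^{q_j}$, and set
\[\theta_1=\sum_{k\geq1}\frac1{q_k},\qquad p_j=\sum_{k\leq j}\frac{q_j}{q_k}\in\Z,\qquad r_j=q_j\theta_1-p_j.\]
Then $0<r_j\leq2q_j/q_{j+1}\leq2^{-q_j}$; in particular, $\theta_1$ is irrational. Choose $\theta_2,\dotsc,\theta_m$ so that we are in case (T). The functions
\[z_i=a_i+\theta_i\tau\quad(1\leq i\leq m),\qquad z_n=\tau\]
identify $P$ with $\R^n/\Z^n$, and $X$ with $\theta_i\partial_{z_i}+\partial_{z_n}$. The characters
\[\chi_j=\exp\bigl(2\pi i(q_jz_1-p_jz_n)\bigr)\]
satisfy $X\chi_j=2\pi ir_j\chi_j$. Consider
\[w=\sum_{j\geq1}r_j\re\chi_j.\]
Since $p_j\leq2q_j$, the Fourier coefficients of $w$ decay exponentially, so $w$ is real analytic; moreover, $\abs{w}\leq\sum_j2^{-q_j}<1$. If $w=c+Xu$, then for every $j$ the Fourier coefficient of $u$ along $\chi_j$ is $1/(4\pi i)$. This is impossible for a smooth $u$.

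Hence the time change $v_\epsilon=(1+\epsilon w)^{-1}$ is not trivial for $\epsilon\neq0$. Set $K_\epsilon=K_{v_\epsilon}$. The first claim is clear from \eqref{eqn:Kv}, and the second and third follow from Proposition~\ref{prop:examples}. The last follows from Theorem~\ref{thm:criterion}, because a parak\"ahler Einstein metric on a compact manifold is Ricci-flat.
\end{proof}

\begin{example}
\label{ex:four}
For $n=2$, the structure $K_\epsilon$ is defined on $\R^4/\Z^4$, with coordinates $(z_1,z_2,b,t)$, by
\[V=\Span{\partial_{z_1},\partial_{z_2}},\qquad H=\Span{\partial_b,\ (1+\epsilon w)\partial_t+\theta_1\partial_{z_1}+\partial_{z_2}},\]
and $(dz_1-\theta_1dz_2)\wedge db+dz_2\wedge dt$ is a parak\"ahler form. The leaves of $V$ are the fibres of a Lagrangian fibration.
\end{example}

\begin{remark}
Both steps of a continuity method break down on these examples. The structure $K_0$ has a flat metric, so existence is not an open condition. On the other hand, each partial sum $w_N$ of $w$ has the form $Xu_N$. Thus, $K_\epsilon$ is the $C^\infty$ limit of the structures associated to the trivial time changes $(1+\epsilon w_N)^{-1}$, and existence is not a closed condition either.

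Keeping $K_\epsilon$ fixed, the parak\"ahler forms $F_{d\tau+\epsilon du_N}$ lie in a single de Rham class and have density $(1+\epsilon w_N)/(1+\epsilon w)$. Their Ricci potentials tend to zero in $C^\infty$, although no Ricci-flat metric exists.
\end{remark}

\begin{remark}
Let $n=2$, $A=I$, and allow $\theta$ to be any real number. Then $K_v$ has a Ricci-flat parak\"ahler metric for every $v$ if and only if $\theta$ is not a Liouville number. Indeed, if $\theta$ is Diophantine, every time change is trivial. If $\theta$ is Liouville, a series as above with $\abs{r_j}\leq q_j^{-j}$ gives a smooth non-trivial time change. If $\theta$ is rational, the flow of $X$ is periodic, so $1/v=k+Xu$ with $k>0$ and $Xk=0$. Then $\sigma=d\tau+d(u/k)$ satisfies $\sigma(vX)=1/k$; this density is constant along $H$, and $F_\sigma$ is Ricci-flat.
\end{remark}

In case (H) the failure is generic, and Ricci potentials cannot even be made small. Notice that matrices of type (H) exist for every $m\geq2$: one can take direct sums of the companion matrices of $x^2-3x+1$ and $x^3-x-1$.
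\begin{theorem}
\label{thm:anosov}
In case (H), the following are equivalent:
\begin{enumerate}
\item $(M,K_v)$ has a Ricci-flat parak\"ahler metric;
\item $\delta(K_v)=0$;
\item $1/v$ has the same average on all closed orbits of $X$.
\end{enumerate}
These conditions fail on an open and dense set of time changes. For every $n\geq3$ and every $\delta_0>0$, there is a compact parak\"ahler manifold of dimension $2n$ with a paraholomorphic volume form and $\delta(K)=\delta_0$.
\end{theorem}
\begin{proof}
It is clear that 1 implies 2, and 2 implies 3 by Theorem~\ref{thm:defect}. By the smooth Liv\v sic theorem \cite{Livsic,LMM}, if $X$ generates a smooth transitive Anosov flow, a smooth function with zero integral on every closed orbit has the form $Xu$ with $u$ smooth. So 3 implies that $v$ is trivial, and 1 follows from Theorem~\ref{thm:criterion}.

Condition 3 is closed, and it is destroyed by arbitrarily small perturbations supported near one closed orbit. Finally, choose $v$ so that $1/v$ takes values in $[1,e^{\delta_0}]$, equals $1$ on one closed orbit and equals $e^{\delta_0}$ on another. Then $I_-=1$ and $I_+=e^{\delta_0}$, and Theorem~\ref{thm:defect} applies.
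\end{proof}

\begin{remark}
We do not know whether the leafwise conditions of Remark~\ref{rem:affine}, imposed for both foliations, suffice for existence in general. Our argument also leaves open whether the structures above admit parak\"ahler metrics with zero scalar curvature.
\end{remark}

\section{Torus bundles}
\label{sec:bundles}
The manifolds of Section~\ref{sec:timechanges} do have flat parak\"ahler metrics once $K$ is allowed to change. In this section we exhibit parak\"ahler manifolds for which this does not help. We begin with a construction valid in any dimension.

Let $(W,\omega)$ be a symplectic vector space of dimension $2n\geq4$, and $x\in W^*$ a non-zero covector. Denote by $S$ the group of those $\Phi\in\Sp(W)$ such that $x\circ\Phi=x$.
\begin{proposition}
\label{prop:mappingtorus}
Let $\Lambda$ be a lattice in $\ker x$ preserved by $\Phi\in S$, and let $w_0\in W$ satisfy $x(w_0)=1$. Let $\Gamma$ be the group generated by the translations in $\Lambda$ and by $w\mapsto\Phi w+w_0$. Then $(W/\Gamma,\omega)$ has two transverse, orientable Lagrangian foliations.
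\end{proposition}
\begin{proof}
A smooth path $L_s$ of Lagrangian subspaces of $W$ defines a distribution $w\mapsto L_{x(w)}$. If $u_1(s)$, $u_2(s)$ are vectors in $L_s$, the corresponding vector fields satisfy
\[[u_1,u_2]=x(u_1)\dot u_2-x(u_2)\dot u_1.\]
Hence the distribution is integrable over any interval on which one of the following holds:
\begin{enumerate}
\item[(a)] $L_s$ is contained in $\ker x$;
\item[(b)] $L_s$ contains a fixed subspace of $\ker x$ of dimension $n-1$.
\end{enumerate}
Constant paths satisfy (b). We call a smooth path of pairs of transverse Lagrangian subspaces \emph{admissible} if its domain is a finite union of closed intervals, on each of which each of the two subspaces satisfies (a) or (b). Admissible paths can be reversed, reparametrized to be constant near the endpoints, and concatenated. They define an $S$-invariant equivalence relation $\sim$ on pairs.

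Choose linear coordinates $(q_i,p_i,x,y)$, $1\leq i\leq n-1$, such that $\omega=dq_i\wedge dp_i+dx\wedge dy$, and consider the pairs
\[\Pi=\bigl(\{p=y=0\},\{q=x=0\}\bigr),\qquad \Pi'=\bigl(\{p=x=0\},\{q=y=0\}\bigr).\]
Rotating the $(x,y)$-plane through a right angle gives a path from $\Pi$ to $\Pi'$ along which both subspaces satisfy (b). So $\Pi\sim\Pi'$, and
\[S_0=\{\Psi\in S\mid\Psi\Pi\sim\Pi\}=\{\Psi\in S\mid\Psi\Pi'\sim\Pi'\}\]
is a subgroup of $S$. We claim that $S_0=S$.

The group $S$ is the semidirect product of $\Sp(2n-2,\R)$ with a Heisenberg group, so it is connected. Its Lie algebra consists of the quadratic Hamiltonians in the variables $q,p,x$. The flow of a monomial divisible by some $p_i$ fixes the first subspace of $\Pi$, on which the monomial vanishes, and moves the second inside $\ker x$. Thus, this one-parameter group lies in $S_0$. Using $\Pi'$, the same is true of monomials divisible by some $q_i$. The only remaining monomial is $x^2$, which is the Poisson bracket of $q_1x$ and $p_1x$ up to sign. So $S_0$ contains one-parameter groups whose generators generate the Lie algebra of $S$, and the claim follows.

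Take an admissible path $\Pi_s$, $s\in[0,1]$, from $\Pi$ to $\Phi\Pi$, constant near the endpoints, and extend it to $\R$ by $\Pi_{s+1}=\Phi\Pi_s$. The two distributions $w\mapsto\Pi_{x(w)}$ are transverse, Lagrangian, integrable and $\Gamma$-invariant. They are dual to each other, so they are either both orientable on $W/\Gamma$ or both non-orientable. In the latter case we start the path with a half turn of the $(x,y)$-plane, which takes $\Pi$ to itself and reverses both orientations.
\end{proof}

Now let $M$ be an orientable $T^2$-bundle over $T^2$. Recall from \cite{SakamotoFukuhara} that $M$ is determined by its monodromy, a pair of commuting matrices $A,B\in\SL(2,\Z)$, and by its Euler class
\[e\in H^2(T^2;\Z^2)=\Z^2/\bigl(\im(A-I)+\im(B-I)\bigr),\]
where the coefficients are twisted by the monodromy. Let $G$ be the group generated by $A$ and $B$. We say that the bundle is \emph{exceptional} if either
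\begin{enumerate}
\item[(i)] $G$ has order $3$, $4$ or $6$; or
\item[(ii)] $G$ is infinite and $e$ has infinite order.
\end{enumerate}
The total spaces are hyperelliptic surfaces in case (i), and nilmanifolds modelled on $\Nil^4$ in case (ii) (see \cite{Geiges}).

\begin{theorem}
\label{thm:bundles}
Every orientable $T^2$-bundle $M$ over $T^2$ has a parak\"ahler structure. If the bundle is not exceptional, $M$ has a flat parak\"ahler metric. If it is exceptional, every parak\"ahler structure on $M$ has $c(K)\neq0$; in particular, $M$ has no parak\"ahler Einstein metric.
\end{theorem}
\begin{proof}
Abelian subgroups of $\PSL(2,\Z)$ are cyclic, and so are finite subgroups and unipotent subgroups of $\SL(2,\Z)$. Changing the generators of $\pi_1(T^2)$, we may therefore assume that $B=\pm I$, and that $B=I$ if $G$ is finite or unipotent.

Suppose first that $e$ has finite order. Then $e$ comes from $H^1(T^2;\R^2/\Z^2)$ and the bundle is flat. In other words, $M$ is the quotient of $\R^2\times T^2$ by two commuting maps
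\[(x,y,z)\mapsto(x+1,y,Az+c_1),\qquad (x,y,z)\mapsto(x,y+1,Bz+c_2).\]
Given real linear coordinates $z=(q,p)$, the form $F=dx\wedge dy+dq\wedge dp$ is defined on $M$. There are three possibilities.

If $A$ is diagonalizable over $\R$, we take $\partial_q$ and $\partial_p$ to be eigenvectors. Then $\Span{\partial_x,\partial_q}$ and $\Span{\partial_y,\partial_p}$ define a flat parak\"ahler structure.

If $A$ is parabolic, we choose the coordinates so that $A(q,p)=\pm(q,p+q)$. The closed decomposable forms
\[\alpha=dx\wedge(dp-x\,dq),\qquad \beta=dy\wedge dq\]
are defined on $M$ up to sign, so their kernels define a paracomplex structure. The functions $(x,\,p-xq;\ y-\frac12q^2,\,q)$ are adapted coordinates, and
\[F=dx\wedge d\bigl(y-\tfrac12q^2\bigr)-d(p-xq)\wedge dq.\]
Thus, $F$ is parak\"ahler and flat.

If $A$ has non-real eigenvalues, we are in case (i), and $B=I$. Then $M$ has the form $W/\Gamma$ of Proposition~\ref{prop:mappingtorus}, where $\Phi(x,y,z)=(x,y,Az)$ and $\Lambda$ is generated by $\Z^2$ and $(0,1,c_2)$. So $M$ is parak\"ahler. It is the mapping torus of an automorphism $U$ of $T^3$ with one eigenvalue equal to $1$ and two non-real eigenvalues.

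Suppose now that $e$ has infinite order. Then $A$ and $B$ fix a common non-zero covector, so $G$ is unipotent and $B=I$. Hence $M$ is the mapping torus of an automorphism $U$ of $T^3$, which restricts to $A$ on $\Z^2\subset\Z^3$ and maps the third generator $e_3$ to $e_3+e'$, where $e'\in\Z^2$ represents $\pm e$. If $A=I$, then $U-I$ has rank one and square zero, so $U$ is conjugate in $\GL(3,\Z)$ to $A'\oplus(1)$ with $A'$ parabolic. In this case $M$ is also a flat bundle with parabolic monodromy, which we have already treated. If $A\neq I$, we are in case (ii). Over $\Q$ the kernel and the image of $A-I$ coincide, and they do not contain $e'$; so $(U-I)^2e_3\neq0$, and $U$ is a single unipotent Jordan block. The map
\[\Phi(q,p,x,y)=(q+x,\ p+q,\ x,\ y-p-q)\]
preserves $x$ and $dq\wedge dp+dx\wedge dy$, and it also acts on $\ker x$ as a single unipotent Jordan block. Therefore, there is a linear isomorphism $\R^3\to\ker x$ that conjugates $U$ to $\Phi|_{\ker x}$. Taking $\Lambda$ to be the image of $\Z^3$, Proposition~\ref{prop:mappingtorus} shows that $M$ is parak\"ahler.

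It remains to prove that $c(K)\neq0$ in the exceptional cases. In both of them, the only real eigenvalue of $U^*$ on each $H^k(T^3;\R)$, $0\leq k\leq3$, is $1$, and its eigenspace has dimension one. The Wang sequence gives $b_2(M)=2$. Moreover, $H^*(M;L)=0$ for every non-trivial flat real line bundle $L$. Indeed, if $L$ is non-trivial on the fibre, then $H^*(T^3;L)=0$. Otherwise, the maps in the Wang sequence are $U^*-\kappa$ for a real number $\kappa\neq1$, and they are invertible.

Suppose that a parak\"ahler structure $(K,F)$ on $M$ has $c(K)=0$. The bundle $L$ of Lemma~\ref{lemma:twisted} must then be trivial, so $\alpha$ and $\beta$ are ordinary closed two-forms. By their types,
\[\alpha\wedge\alpha=\beta\wedge\beta=\alpha\wedge F=\beta\wedge F=0,\]
whilst $\alpha\wedge\beta$ and $F^2$ are volume forms. Hence $[\alpha]$, $[\beta]$ and $[F]$ have a non-degenerate intersection matrix, contradicting $b_2(M)=2$.
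\end{proof}

\begin{remark}
The flat structures in the proof are locally homogeneous, and of a familiar kind; for the nilmanifolds among them, compare \cite{Hamilton}. The absence of metrics with holonomy in $\SL(2,\R)$ on the $\Nil^4$ manifolds also follows from \cite{Kamada}. What Theorem~\ref{thm:bundles} adds is that the exceptional bundles are parak\"ahler, and that they have no Ricci-flat parak\"ahler metric whatever the holonomy of $\Lambda^{2,0}$. By Proposition~\ref{prop:mappingtorus} they carry parak\"ahler structures with a reduction to $\SL(2,\R)$, so the class $[d\lambda]$ of \cite{ContiRossi} is defined; it is non-zero for all such structures.
\end{remark}

\end{document}
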